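\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\PP}{\mathbf P}

\begin{document}

\title[ABC model at positive temperature]{Motion of the segregated phase of the ABC model at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ABC model with asymmetry $q=e^{-\beta}$ on a ring of $L$ sites, started from three pure domains, the smallest of size $M$. We determine the scaling limit of the position of the domains whenever $M\to\infty$ and $\log L=o(\beta M)$. In particular, for every fixed $q<1$ and all positive densities, the limit is a Brownian motion. Such a limit was previously known only for $\beta$ growing at least linearly in $L$. The diffusion constant is the capacity of a single interface carrying one foreign particle, and the drift, when there is one, is explicit.
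\end{abstract}

\maketitle

\section{Introduction}

In the \emph{ABC model} of Evans, Kafri, Koduvely and Mukamel \cite{ekkm}, each site of a ring of length $L$ holds a particle of type $A$, $B$ or $C$. Neighboring pairs $AB$, $BC$, $CA$ are transposed at rate $q=e^{-\beta}<1$, and the pairs $BA$, $CB$, $AC$ at rate $1$. Unless the three species are equally numerous, the process is not reversible and no formula for its invariant measure is available. It was argued in \cite{ekkm} that for every fixed $q$ the species separate into three domains, which exchange particles at exponentially small rates.

The motion of these domains has been examined at two extremes. In the weakly asymmetric regime $\beta\asymp1/L$ of \cite{cde}, its variance and drift were computed from fluctuating hydrodynamics by Bodineau and Derrida \cite{bd} and by Bertini and Butt\`a \cite{bb}. In the zero-temperature limit, Misturini \cite{m} proved convergence to a Brownian motion, possibly with drift, under a hypothesis which forces $L=O(\beta)$. His theorem, an analogue of the result of Gois and Landim \cite{gl} for the Kawasaki dynamics, is the only rigorous one for this motion that we know of.

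We treat almost all of the range between these extremes. At positive densities, Theorem~\ref{main} requires only $\beta\gg(\log L)/L$, so it includes every fixed temperature. It also allows very unequal densities, for which a drift appears.

At fixed $q$ the frontiers between the domains never freeze, and the expansion in $q$ used in \cite{m} is not available. We use instead two reversible structures inside the process. While the three frontiers are apart, they are independent exclusion processes. While two of them interact, the process moves on a reversible network of configurations with one defect. The invariant measure is never used.

Several ingredients are borrowed. Frontiers are counted by integer partitions in \cite{ekkm}; see \cite{abj,babo} for the link with blocking measures. The traveling pair of particles, the red and blue edges, and the chain which is the $q=0$ limit in Section~\ref{cold} are from \cite{m}. Expressing metastable rates by capacities goes back to \cite{begk,bl}.

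\section{Notations and results}

\subsection{The ABC process}

Let $\eta(t)$ be the process on $\bb Z/L\bb Z$ with $N_\alpha$ particles of type $\alpha$, and let $c(\cdot,\cdot)$ denote jump rates. We write $\alpha+1$ for the successor of $\alpha$ in the cyclic order $ABC$. The dynamics is preserved by cyclic relabeling, and by a reflection combined with the exchange of two species. So there is no loss in assuming
\[
M:=N_A\le N_B\le N_C .
\]
Let $\omega_k$ be the configuration $A^{N_A}B^{N_B}C^{N_C}$ whose first $A$ is at site $k$. The center of mass $\mc C(\eta)\in\bb R/\bb Z$ is $(2\pi)^{-1}\arg\sum_{x:\eta(x)=A}e^{2\pi ix/L}$, with $\arg0=0$.

\subsection{An interface with a defect}

Consider words in $A,B$ indexed by $\bb Z+\frac12$. A site $y$ is \emph{flipped} if it holds $A$ and $y>0$, or holds $B$ and $y<0$. Let $\mc P$ be the set of words with the same finite number of flipped sites on both sides of $0$. We identify such a word with a partition $\mu$: the $i$-th $A$ from the right is at $\mu_i-i+\frac12$. The conjugate partition is $\mu'$. The size $|\mu|$ is the number of inversions (pairs with $B$ before $A$), and also the sum of $|y|$ over the flipped sites. With $(q)_n=\prod_{i=1}^n(1-q^i)$, the dynamics on $\mc P$ is reversible for the probability measure
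\[
\pi(\mu)=(q)_\infty\,q^{|\mu|}.
\]

A state $\xi=(\mu,x)$ of $\mc X=\mc P\times\bb Z$ is the word $\mu$ with one letter $C$, the \emph{defect}, inserted between the sites $x\pm\frac12$. Let $a$ be the number of $A$'s to its right and $b$ the number of $B$'s to its left, so that $x=b-a$. The ABC dynamics on $\mc X$ is reversible for
\[
w(\xi)=\pi(\mu)\,q^{-a-b}.
\]
Let $\mc X^-_m$ be the set where $b=0$ and the defect is followed by $A^m$. Let $\mc X_m^+$ be the set where $a=0$ and the defect is preceded by $B^m$. The capacities
\[
\kappa_m(q)=\inf\Big\{\tfrac12\sum_{\xi,\zeta}w(\xi)c(\xi,\zeta)[f(\zeta)-f(\xi)]^2:\ f|_{\mc X_m^-}=0,\ f|_{\mc X_m^+}=1\Big\}
\]
decrease with $m$. We put $\kappa(q)=\lim_m\kappa_m(q)$.

\begin{proposition}\label{kappa}
For $0<q<1$,
\[
\frac{1-q^2}2\le\kappa(q)\le\Big(\sum_{x\in\bb Z}\frac1{2+q^{x+1}+q^{-x}}\Big)^{-1}.
\]
Moreover $\kappa(q)\sim1-q$ as $q\uparrow1$, and $\kappa(q)\to1$ as $q\downarrow0$.
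\end{proposition}

\subsection{Main result}

The parameters $\beta$ and $N_\alpha$ depend on $L$, and $L\to\infty$. Define $\lambda=\lambda(q)\in(\frac13,1)$ by
\begin{equation}\label{lambda}
\lambda+\frac1\lambda=6-\frac{16}{3+\sqrt{1+8\tanh^2(\beta/2)}},
\end{equation}
and let
\[
\theta=\frac{L^2}{2\kappa(q)\,(q^{N_A}+q^{N_B}+q^{N_C})},\qquad h_L=\mathbf 1\{N_A<N_B\}\,L\,\lambda^{N_B}.
\]

\begin{theorem}\label{main}
Suppose that $\eta(0)=\omega_0$ and that
\begin{equation}\label{H}
M\to\infty,\qquad \frac{\beta M}{\log L}\to\infty .
\end{equation}
\begin{enumerate}
\item[(i)] For each $t$, with probability tending to $1$, every configuration visited before time $t\theta$ differs in $o(M)$ sites from some $\omega_k$.
\item[(ii)] If $h_L\to h<\infty$, then $\mc C(\eta(t\theta))-\mc C(\omega_0)$ converges to $B_t-\frac32ht$ modulo $1$, where $B_t$ is a standard Brownian motion.
\item[(iii)] If $h_L\to\infty$, then $\mc C(\eta(t\theta/h_L))-\mc C(\omega_0)$ converges to $-\frac32t$ modulo $1$.
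\end{enumerate}
The convergence is in law, uniformly on compact time intervals.
\end{theorem}

By \eqref{lambda}, $\log(1/\lambda)\asymp\min(\beta,1)$. Hence, under \eqref{H}, $h=0$ whenever $\beta$ is bounded or the three densities are positive.

\begin{remark}
The main theorem of \cite{m} assumes $L^34^{N_C}q\to0$. Then \eqref{H} holds and $\lambda^{N_B}\sim3^{-N_B}$, so we recover that theorem, with one correction. In the units of \cite{m}, where $L=2N+1$ and $b=\lim3^{-N_B}N_C$, our drift is $-3b/4$. The value $-3b/2$ printed there comes from replacing $N$ by $N_C$ in the last step, although $N_C\sim2N$ when $b>0$.

Since $\lambda=\frac13+\frac8{27}q+O(q^2)$, one may replace $\lambda^{N_B}$ by $3^{-N_B}$ only if $qN_B\to0$.
\end{remark}

\begin{remark}
Heuristically, about $Lq^M$ particles are in transit at a given time, so our description should break down when $\log L$ reaches $\beta M$. We do not prove that \eqref{H} is necessary. We also leave open the relaxation from an arbitrary initial configuration.
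\end{remark}

\section{Sketch of the proofs}

The frontiers evolve independently until a particle coming from one of them touches a particle coming from the next. Inside the domain $\alpha$ this happens at a rate close to $q^{N_\alpha}$, whereas a frontier relaxes in polynomial time (Section~\ref{wells}). Successive contacts are therefore almost independent.

After a contact, the two particles may pass each other and travel as a bound pair. The domains move by one site when a foreign particle, alone or in a pair, crosses a frontier. All this takes place in a reversible network, which the process is very unlikely to leave in any other way (Section~\ref{network}).

If $\beta$ is bounded, a pair breaks long before it can cross a domain, and the rate of a unit shift is the capacity $\kappa(q)$ (Section~\ref{warm}). If $\beta\to\infty$, a pair crosses the domain $B$ with probability of order $\lambda^{N_B}$, which can exceed $1/L$. This produces the drift (Section~\ref{cold}). Proposition~\ref{kappa} is proved in Section~\ref{seckappa}, and Theorem~\ref{main} in Section~\ref{final}.

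\section{The wells}\label{wells}

Assume \eqref{H}. Choose integers $m\to\infty$ with $m=o(M)$ and $\beta m/\log L\to\infty$, and put $\ell=4m$. All statements are for large $L$, and $c_0,C_0$ are positive constants that may change. We write $f\preceq g$ if $f\le(L/q)^{C_0}g$, and call $f$ \emph{negligible} if $|f|\le q^{c_0m}$. Since $L/q=q^{-o(m)}$, the factors hidden by $\preceq$ preserve negligibility. Put $\gamma=(1-\sqrt q)^2$, and note that $\gamma\ge c_0L^{-2}$.

\begin{lemma}\label{flips}
For a finite set of sites $S$ let $\|S\|=\sum_{y\in S}|y|$. Then $\pi(S\text{ is flipped})\preceq q^{\|S\|}$. If $|S|\le2$, then $w(\text{defect at }x,\ S\text{ is flipped})\preceq q^{\|S\|-|x|}$.
\end{lemma}

\begin{proof}
Flip the sites independently with odds $q^{|y|}$. Translating words shows that an excess of $n$ flips on the right has probability proportional to $q^{n^2/2}$. So $\pi$ is this product measure conditioned on an event of probability at least $(1-\sqrt q)/2$, which gives the first bound. For $x\ge0$ we have $a+b=x+2a$, and $a$ counts the flipped sites above $x$. The factor $q^{-2a}$ multiplies their odds by $q^{-2}$, and multiplies the total mass by $\prod_{y>x}(1+q^{y-2})/(1+q^y)\le4q^{-2}$. The case $x<0$ is symmetric.
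\end{proof}

The next proof uses the exponential transform of G\"artner \cite{g} and an exponential distance as in \cite{gpr}.

\begin{lemma}\label{asep}
For the dynamics on $\mc P$ and all $i,n\ge1$,
\begin{equation}\label{spread}
\PP_\mu\Big[\max_{s\le t}\mu_i(s)\ge\mu_i+n\Big]\le tq^n,
\end{equation}
and likewise for $\mu'$. If $\mu_1,\mu_1'\le L$, the process can be coupled with a stationary one so that, with probability at least $1-q^L$, they agree after time $T_0=(L/q)^4$.
\end{lemma}

\begin{proof}
The generator $\mc A$ adds boxes at rate $q$ and removes them at rate $1$. For $F(\mu)=\sum_{(i,j)\in\mu}z_1^{i-1}z_2^{j-1}$, summing each row gives
\[
\sum_{(i,j)\text{ addable}}z_1^{i-1}z_2^{j-1}-\sum_{(i,j)\text{ removable}}z_1^iz_2^j=1-(1-z_1)(1-z_2)F .
\]
If $z_1z_2=1/q$, the left side is $\mc AF/q$.

Let $\chi$ be the function with $z_1=1$, $z_2=1/q$. Then $\mc A\chi=q$, and $\chi\ge q^{1-n}$ when $\mu_1\ge n$. Optional stopping gives \eqref{spread} for $\mu=\emptyset$, $i=1$. In general, use the basic coupling \cite{li} with the translate of $\emptyset$ whose last $A$ is at the $i$-th $A$ of $\mu$. At all times at most $i-1$ of the $A$'s of $\mu(t)$ are unmatched. Hence
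\begin{equation}\label{dom}
\mu_i(t)\le\mu_i(0)+\bar\mu_1(t),\qquad\text{where }\bar\mu(0)=\emptyset,
\end{equation}
and \eqref{spread} follows.

Now take $z_1=z_2=q^{-1/2}$. Then $\mc AF=q-\gamma F$, so $E_\pi F\le q/\gamma$, and each box contributes at least $1$ to $F$. The basic coupling preserves inclusion of partitions. Comparing both processes with the one started from $\emptyset$, we see that they differ at time $T_0$ with probability at most $e^{-\gamma T_0}(L^2q^{-L}+q/\gamma)\le q^L$.
\end{proof}

Give the frontier $(\alpha,\alpha+1)$ of $\omega_k$ the shape $\mu^\alpha\in\mc P$, for each $\alpha$. This defines a configuration of the ring provided the three \emph{gaps}
\[
s_\alpha=N_\alpha-\mu^{\alpha-1}_1-(\mu^\alpha)'_1
\]
are nonnegative. These configurations form the \emph{well} of $\omega_k$. Those with a vanishing gap are \emph{contact states}. Until the time $\tau$ of the first contact, the three partitions evolve independently. We write $\Pi=\pi^{\otimes3}$.

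The \emph{core} $\mc D_k$ is the part of the well where all gaps are at least $m$, and $\mc D=\bigcup_k\mc D_k$. A configuration of $\mc D$ has exactly three maximal runs whose two neighbors are of different types, and their lengths are the gaps. In particular it determines $k$ and the partitions.

\begin{lemma}\label{exit}
For $\eta\in\mc D$, $\PP_\eta[\tau\le t]\preceq q^{m/2}+tq^M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flips}, $\Pi(s_\alpha\le j)\preceq q^{N_\alpha-j}$. A gap decreases at rate at most $2$, so stationary partitions reach a contact by time $t$ with probability $\preceq(1+t)q^M$. Use this after $T_0$, through the coupling of Lemma~\ref{asep}. Before $T_0$, use \eqref{spread} with $n=\lceil m/2\rceil$.
\end{proof}

\section{The configurations with one defect}\label{network}

\subsection{The network}

We describe the \emph{chart} $(k,\alpha)$ for $\alpha=A$; the others are obtained by relabeling. In $\omega_k$, take the last $C$ out of its domain, so that the frontier $CA$ recedes by one site, and make it the defect of the frontier $AB$. Then give the three frontiers shapes $(\xi,\nu,\tilde\nu)\in\mc X\times\mc P^2$, with $-\frac23N_\alpha\le x\le\frac23N_{\alpha+1}$.

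A state of $\mc X\times\mc P^2$ is \emph{deep} if $\xi\in\mc X_m^\pm$. It is \emph{regular} if all flipped sites of the three frontiers have $|y|\le\ell$, except possibly one site of $\xi$ with $|y-x|\le\ell$. Regular states of a chart, and their neighbors, are configurations of the ring, with the same jumps. They belong to $\mc D_k$ if $\xi\in\mc X_m^-$ and to $\mc D_{k-1}$ if $\xi\in\mc X^+_m$. Otherwise the description by runs shows that they are outside $\mc D$.

Let $\mc N$ be the set of regular, non-deep states of all charts. Define the weight $W$ and the energy $E$ by
\[
W=w(\xi)\pi(\nu)\pi(\tilde\nu)=(q)_\infty^3\,q^{E}.
\]
States with $b=0$ lie in the well of $\omega_k$, and states with $a=0$ in that of $\omega_{k-1}$. Counting the particles that the defect has passed,
\begin{equation}\label{PiW}
\Pi=q^{N_\alpha}W\quad\text{if }b=0,\qquad \Pi=q^{N_{\alpha+1}}W\quad\text{if }a=0 .
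\end{equation}
In these two cases $E\ge-s$, where $s$ is the gap next to the defect. If $a,b\ge1$, then $E\ge ab-a-b\ge-1$. So $E>-m$ on $\mc N$, and $E\ge0$ at contact states.

If a non-deep state has $|x|\ge m$, there is a flipped site $y$ on the side of the defect with $|y|>|x|-m$. So a state of $\mc N$ with $|x|>3\ell$ consists of three frontiers and a separate \emph{pair} of particles inside one domain. In the domain $B$ the pair is an $A$ and a $C$; let $r$ be the position of the $A$ minus that of the $C$. Then $E$ is the total size of the three partitions left after deleting the pair, plus
\[
e(r)=r-2\quad(r\ge1),\qquad e(r)=r+1\quad(r\le-1).
\]
Two charts share only states with a pair in the middle of a domain, and only if they are of the form $(k,\alpha)$, $(k-1,\alpha+1)$. The last formula shows that their weights agree. Thus $W$ is well defined on $\mc N$ and satisfies detailed balance, whatever the densities.

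\begin{lemma}\label{weights}
We have $W(\mc N)\preceq q^{-m}$. The irregular non-deep states with $|x|\le L$ have total weight $\preceq q^{3m}$, and those with $ab=0$ have $E>0$.
\end{lemma}

\begin{proof}
Let $S=\emptyset$ if $|x|<m$, and otherwise let $S=\{y\}$ with $y$ as above. Then $\|S\|\ge|x|-m$. In an irregular state, either a flipped site outside $S$ is beyond $\ell$, or $|y|>|x|+\ell$. So there is a set $S'$ of at most two flipped sites with $\|S'\|\ge|x|+3m$. Sum Lemma~\ref{flips} over these sets, over $x$ and over the charts. Finally, if $ab=0$ then $a+b=|x|$, so $E\ge\|S'\|-|x|$.
\end{proof}

\subsection{Excursions}

For $U\subseteq\mc N$, let a path enter $U$ through each edge $(\zeta_0,\zeta_1)$, $\zeta_0\notin U$, $\zeta_1\in U$, with mass $W(\zeta_1)c(\zeta_1,\zeta_0)$, and follow the dynamics until it leaves $U$. We call this measure on paths the \emph{flux} through $U$. By detailed balance it is invariant under time reversal, and the total time it spends at $\zeta\in U$ is $W(\zeta)$.

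A path through $\mc N$ \emph{fails} if it ends outside $\mc D$. It then ends at an irregular non-deep state of some chart. By Lemma~\ref{weights} and Markov's inequality,
\begin{equation}\label{fail}
\text{flux}(\text{failure})\preceq q^{3m},\qquad\text{flux}(\text{duration}>q^{-2m})\preceq q^m .
\end{equation}

Let $Q_\alpha$ be the flux of the paths that leave $\mc D_0$ by lowering $s_\alpha$ to $m-1$. Let $Q$ be the measure on paths that leave $\mc D_0$ through each edge $(\eta,\zeta)$ with mass $\Pi(\eta)c(\eta,\zeta)$. The state $\zeta$ is in $\mc N$, unless it has a flipped site beyond $\ell-2$ other than the two that bound the small gap. So Lemma~\ref{flips} and \eqref{PiW} give
\begin{equation}\label{Q}
Q=\sum_\alpha q^{N_\alpha}Q_\alpha+\big(\text{a measure of mass}\preceq q^{M+3m}\big).
\end{equation}

To follow $Q_\alpha$ we unroll the charts along $\bb Z$. \emph{Chart $n$} is $(-n,\alpha+n)$ and \emph{well $n$} is the well of $\omega_{-n}$, so chart $n$ lies between wells $n$ and $n+1$. Put
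\[
R_\alpha(n)=Q_\alpha(\text{the path ends in the core of well }n).
\]

\subsection{The motion of a pair}

\begin{lemma}\label{pair}
There is a function $g$ with $g(1)=1$ and $\frac13q^{|r|}\le g(r)\le q^{-(e(r)+1)/2}$ such that $\lambda^{\pm X}g(r)$, where $X$ is the midpoint of the pair, are harmonic for a pair moving in a pure domain.
\end{lemma}

\begin{proof}
Let $u$ be the smaller root of $(3-2u)(3-2qu)=1$. Then
\[
(1+q)u=\frac8{3+\sqrt{1+8\tanh^2(\beta/2)}},\qquad 1\le u\le\min\Big(\frac43,\frac2{1+q}\Big).
\]
Let $z=\frac12(\lambda^{1/2}+\lambda^{-1/2})$ and $p=u/z$. By \eqref{lambda} and the equation for $u$, we have $z^2=2-\frac12(1+q)u=u(1+q-qu)$. It follows that $z/p+qzp=1+q$ and $1\le p\le q^{-1/2}$. Define
\[
g(r)=p^{r-1}\quad(r\ge1),\qquad g(r)=(3-2u)(qp)^{|r|-1}\quad(r\le-1).
\]
Each particle lowers $r$ at rate $1$ and raises it at rate $q$, and for a given change of $r$ the two particles move $X$ by $\frac12$ in opposite directions. So for $|r|\ge2$ harmonicity reads $z/p+qzp=1+q$. At $r=1$ it reads $2zp+g(-1)=3$. At $r=-1$ it reads $(3-2qzp)g(-1)=1$. All three hold.
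\end{proof}

\section{Jump rates for bounded $\beta$}\label{warm}

In this section the constants may depend on $\sup\beta<\infty$.

\begin{proposition}\label{rateswarm}
The differences $R_\alpha(\pm1)-\kappa(q)$ are negligible. So is the $Q_\alpha$-measure of the paths that visit a chart other than $-1$ and $0$.
\end{proposition}

\begin{proof}
A \emph{journey} is a stretch of path along which a pair moves by $M/10$, staying more than $3\ell$ away from the frontiers. By Lemma~\ref{pair} and optional stopping, a path started at a given state begins with a journey with probability at most $C_0q^{-C_0\ell}\lambda^{M/10}\le q^{c_0M}$. Jump rates are at most $L$ and $W(\mc N)\preceq q^{-m}$. Hence the paths containing a journey have negligible flux through any $U\subseteq\mc N$. This proves the second claim.

Let $U$ be the part of $\mc N$ in chart $0$ with $|x|\le M/4$, and let $\varphi$ be the flux through $U$ from $\mc X^-_m$ to $\mc X_m^+$. A path from well $0$ to well $1$ passes through $x=0$, so it stays in $U$ if it contains no journey. Thus $R_\alpha(1)-\varphi$ is negligible. By time reversal in chart $-1$, so is $R_\alpha(-1)-\varphi$.

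We compare $\varphi$ with $\kappa_m$. The infimum defining $\kappa_m$ is unchanged if $\mc X$ is replaced by $\mc X\times\mc P^2$. In a finite network, the capacity between two sets equals the flux from one to the other. Keep only the edges inside $U$ and those from $U$ to deep states. This lowers the capacity and raises the crossing flux, so $\kappa_m\ge\varphi$.

For the converse, take $f=\mathbf 1\{x>0\}$ outside $U$, and $f$ harmonic in $U$. An edge not touching $U$ contributes only if it issues from an irregular state with $x=0$, and these contributions are negligible. The other edges contribute the flux through $U$ from $\{x\le0\}$ to $\{x>0\}$. Such a path is counted in $\varphi$, or has an irregular non-deep endpoint, or contains a journey. So $\kappa_m-\varphi$ is negligible.

It remains to compare $\kappa_m$ with $\kappa$. Start the dynamics on $\mc X$ in $\mc X_m^-$. Until the gap closes, the displacement $Y$ of the defect is a random walk independent of $\mu$. By \eqref{dom}, the first $B$ has advanced by at most $\bar\mu_1$. The process $q^{-Y/2}(\chi(\bar\mu)+q/\gamma)$ is a supermartingale, and it is at least $q^{1-m/2}$ when $Y+\bar\mu_1\ge m$. So the gap closes with probability at most $\epsilon=q^{m/2}/\gamma$, and otherwise it becomes arbitrarily large.

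For $m'>m$, a minimizer $f$ for $\kappa_{m'}$ takes values in $[0,1]$ and is harmonic outside $\mc X^\pm_{m'}$. Therefore $f\le\epsilon$ on $\mc X_m^-$, and likewise $f\ge1-\epsilon$ on $\mc X_m^+$. Truncating and rescaling $f$, and letting $m'\to\infty$, we get $\kappa\le\kappa_m\le(1-2\epsilon)^{-2}\kappa$. Since $\kappa\preceq1$ by Lemma~\ref{flips} (take $f=\mathbf 1\{x>0\}$), the difference is negligible.
\end{proof}

\section{Jump rates as $\beta\uparrow\infty$}\label{cold}

Throughout this section $q\to0$, so $\lambda\to\frac13$ and $(q)_\infty\to1$. Let $N_*=\min(N_{\alpha-1},N_{\alpha+1})$.

\begin{proposition}\label{ratescold}
We have $R_\alpha(\pm1)\to1$ and $\sum_{|n|\ge2}n^2R_\alpha(n)\to0$. Moreover,
\[
\sum_nnR_\alpha(n)=3\lambda^{N_{\alpha+1}}-3\lambda^{N_{\alpha-1}}+o(\lambda^{N_*})+o(1/L).
\]
The paths that visit a chart $n$ with $|n|\ge\sqrt L$ have $Q_\alpha$-measure $o(L^{-2})$.
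\end{proposition}

\subsection{The tight states}

Call an edge of the ring \emph{red} or \emph{blue} if it holds distinct particles that are transposed at rate $q$ or $1$, respectively. Red transpositions raise $E$ by one and blue ones lower it by one. A frontier has one more red edge than blue edges, and inserting the defect changes the difference by $0$ or $\pm3$. So from a state of $\mc N$ with a blue edge, the next jump is red with probability at most $7q$, and
\begin{equation}\label{contract}
\mathbf E\big[q^{-\Delta E/2}\big]\le8\sqrt q .
\end{equation}

The states without blue edges are $\xi=\cdots AB^bCA^aB\cdots$, with $a,b\ge1$ and $\nu=\tilde\nu=\emptyset$. We call them \emph{tight} if $\min(a,b)=1$, and \emph{traps} otherwise. Traps have $E\ge0$. Tight states have $E=-1$ and total jump rate $6q$. They form a sequence $(\xi_i)_{i\in\bb Z}$, where $i=j_n+x$ in chart $n$ and $j_n-j_{n-1}=N_{\alpha+n}-2$. Let $S_n=[j_{n-1},j_n]$, let $d(i)$ be the distance from $i$ to $\{j_n:n\in\bb Z\}$, and put
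\[
\varepsilon(i)=2^{-d(i)}+1/L .
\]

A jump changes $x$ by at most one. A path needs to switch charts at most once every $M/10$ jumps, and a switch alters $j_n+x$ by $O(\ell)$. So the graph distance from $\xi_i$ to $\xi_{i'}$ is at least $c_0|i-i'|$, and its distance to the contact states of well $n$ is at least $c_0\operatorname{dist}(i,S_n)$. The other distances used below are bounded in the same way.

\begin{lemma}\label{short}
Start from $\zeta\in\mc N$ with a blue edge, and stop at the first state that is tight or outside $\mc N$. For $E_0\le0$ and $t\ge1$, the probability of visiting a state with $E\ge E_0$ at distance at least $t$ from $\zeta$ is at most $q^{(E_0-E(\zeta))/2+t/7}$.
\end{lemma}

\begin{proof}
Cut the path into blocks. From a state with a blue edge, a block is one jump. From a trap, ignore the pairs of jumps that return at once to the trap, and let the block be the next three jumps.

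Two jumps from a trap avoid returning with probability at least $1/6$, through $BCA\to CBA\to CAB$ or its mirror image, and are both red with probability at most $7q$. If they do not return, they lead to a state with a blue edge, because $a,b\ge2$. With \eqref{contract}, every block satisfies $\mathbf E[q^{-\Delta E/2}]\le C_0\sqrt q$.

Since traps have $E\ge E_0$, the event in the statement implies that $E\ge E_0$ at the end of the $n$-th block for some $n\ge t/3$. Apply Markov's inequality to $q^{-E/2}$ and sum over $n$.
\end{proof}

In particular, a state with gap $1$ and $E=-1$ keeps a negative energy with probability $1-o(1)$. It then meets no contact state and, by Lemma~\ref{weights}, does not fail. So it ends in the core of its well.

Let $J(i,i')/6$ be the probability that, from $\xi_i$, the next tight state visited before leaving $\mc N$ is $\xi_{i'}$. Let $K(i,n)/6$ be the probability of ending in well $n$ with no further visit to a tight state.

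\begin{lemma}\label{trace}
Uniformly in $i$ and $n$:
\begin{enumerate}
\item[(a)] $J(i,i\pm1)\to\frac12$, and $K(i,n)\to\frac23$ if $i\in S_n$;
\item[(b)] $J(i,i')\le q^{c_0|i-i'|}$ if $|i-i'|\ge2$, and $K(i,n)\le q^{c_0\operatorname{dist}(i,S_n)}$ if $i\notin S_n$;
\item[(c)] $\sum_{i'}J(i,i')\lambda^{i-i'}=6-\frac23\mathbf 1\{d(i)=0\}+o(\varepsilon(i))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The six jumps from $\xi_i$ are equally likely, and the following jump is blue with probability $1-o(1)$. Two of the six, such as $BCAB\to CBAB$, create two blue edges, which lead to $\xi_i$ and to a neighbor $\xi_{i\pm1}$. For each $n$ with $i\in S_n$, one jump, such as $BCAB\to BACB$, gives a contact state of well $n$ with three blue edges. One leads to $\xi_i$, and two lead to states with gap $1$ and $E=-1$. The remaining jumps create a single blue edge, which leads back to $\xi_i$. This proves (a).

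Tight states are entered from states with $E=0$, and wells are entered through contact states. So (b) follows from Lemma~\ref{short} with $E_0=0$, applied after the first jump.

For $d(i)\le50$, (c) follows from (b) and the list above, since $\frac32+\frac16=1+\frac23$. Otherwise let $t=\lfloor\min(d(i),m)/10\rfloor\ge5$. During the first $t$ jumps the pair stays apart from the frontiers, and the path stays in $\mc N$ and meets no trap. Thus $\psi=\lambda^{-X}g(r)$, normalized by $\psi(\xi_i)=1$, is a martingale until the $t$-th jump or the return to a tight state. It takes the value $\lambda^{i-i'}$ at $\xi_{i'}$.

Suppose there is no return within $t$ jumps. At that moment $\psi\le C_0^tq^{-(E+1)/2}$ by Lemma~\ref{pair}. By Lemma~\ref{short} with $E_0=-1$, the same bound holds for the conditional mean of $\lambda^{i-i'}$ at a later return. By \eqref{contract}, the error in (c) is therefore at most $C_0^tq^{-1/2}(8\sqrt q)^{t-1}\le q^{t/4}=o(\varepsilon(i))$.
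\end{proof}

\subsection{Absorption probabilities}

Let $\Phi_n(i)$ be the probability of ending in a well $n'>n$, starting from $\xi_i$. For $s\ge0$ let $f_0(s)=2\cdot3^{-s}-9^{-s}$ and $f_1(s)=1-\frac139^{-s}$. For $s<0$ let $f_0(s)=1$ and $f_1(s)=\frac23$. Put
\[
\sigma_n(i)=f_0(i-j_n)\prod_{n'<n}f_1(i-j_{n'}).
\]

\begin{lemma}\label{absorb}
Uniformly in $i$ and $n$, $\Phi_n(i)=\frac12\lambda^{j_n-i}(\sigma_n(i)+o(1))$. The probability of visiting a tight state of index at least $i'$, starting from $\xi_i$, is at most $C_0\lambda^{i'-i}$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\mc Lf(i)&=\sum_{i'}J(i,i')\lambda^{i-i'}f(i')-6f(i),\\
\mc L_0f(i)&=\tfrac32[f(i+1)-f(i)]+\tfrac16[f(i-1)-f(i)]-\tfrac23\mathbf 1\{d(i)=0\}f(i).
\end{align*}
Suppose that $|f|\le C_0$ and $|f(i+1)-f(i)|\le C_0\varepsilon(i)$. Since $\varepsilon(i')\le2^{|i-i'|}\varepsilon(i)$, Lemma~\ref{trace} gives $\mc Lf=\mc L_0f+o(\varepsilon)$.

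Apply this first to $\rho(i)=1+\frac1{10}\sum_{i\le t<j}\varepsilon(t)$, where $j$ is the first of the points $j_{n'}$ with $j\ge i$. We have $1\le\rho\le1.3$. If $d(i)>0$, then $\mc L_0\rho(i)\le-\frac1{10}(\frac32-\frac13)\varepsilon(i)$. If $d(i)=0$, then $\mc L_0\rho(i)\le\frac9{20}+\frac1{60}-\frac23=-\frac15$. So $\mc L\rho\le-\varepsilon/20$. In particular $\lambda^{-i}\rho(i)$ is superharmonic for the kernel $J/6$, which proves the second claim.

Apply it next to $\sigma_n$. The factors of $\sigma_n$ vary near points at least $M-2$ apart, and a direct computation for each factor gives
\[
\mc L_0\sigma_n(i)=-\tfrac43\,3^{j_n-i}\,\mathbf 1\{i\ge j_n\}+o(\varepsilon(i)).
\]
The function $\sigma^*(i)=2\lambda^{i-j_n}\Phi_n(i)$ satisfies $\mc L\sigma^*(i)=-2\lambda^{i-j_n}\sum_{n'>n}K(i,n')$. By Lemma~\ref{trace} this has the same form. Hence $|\mc L(\sigma^*-\sigma_n)|\le o(1)(-\mc L\rho)$.

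The function $\lambda^{j_n-i}(\sigma^*-\sigma_n)(i)$ is bounded because $\lambda>\frac13$, and the rows of $J/6$ sum to at most $\frac{11}{12}$. Applying the Green function of $J/6$ gives $|\sigma^*-\sigma_n|\le o(1)\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{ratescold}}

By time reversal, the paths whose first tight state is $\xi_i$ have $Q_\alpha$-measure $(q)_\infty^3K(i,0)$.

Consider next the paths with no tight state. Those whose first contact state is $\zeta$ have measure at most $2W(\zeta)$. Classify the contact states of well $0$ by the number $a$ of particles $\alpha$ to the right of the contact. For each $a$ we have $\sum_\zeta q^{E(\zeta)/2}\le\prod_i(1-q^{i/2})^{-3}\le C_0$. By Lemma~\ref{short}, the measure of the paths with no tight state that end beyond well $n\ge1$ is at most $C_0q^{c_0(j_n-j_0)}$.

For the paths that end in well $1$, the same lemma shows that $a\ge1$ contributes $o(1)$. The states with $a=0$ and $E\ge1$ contribute $O(q)$. There remains $\cdots AACBB\cdots$, with $E=0$. Its two blue edges lead to states with gap $1$ and $E=-1$, in wells $0$ and $1$. So it contributes $\frac12+o(1)$.

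Let $R^+_n=\sum_{n'>n}R_\alpha(n')$ and $R^-_n=\sum_{n'<-n}R_\alpha(n')$. Adding the terms $(q)_\infty^3K(i,0)\Phi_n(i)$, with $i=j_0-t$, and using Lemmas~\ref{trace} and~\ref{absorb}, we obtain
\begin{align*}
R_0^+&=\tfrac12+\sum_{t\ge0}\tfrac23\cdot\tfrac12\cdot3^{-t}+o(1)=1+o(1),\\
R_1^+&=\lambda^{j_1-j_0}\Big(\sum_{t\ge0}\tfrac23\cdot\tfrac12\cdot\tfrac23\cdot3^{-t}+o(1)\Big)=(3+o(1))\lambda^{N_{\alpha+1}},
\end{align*}
and $R^+_n\le C_0\lambda^{j_n-j_0}$ for all $n$. The mirror estimates hold for $R_n^-$. This proves the first sentence of the proposition.

Since $\sum_nnR_\alpha(n)=\sum_{n\ge0}(R_n^+-R_n^-)$, for the mean it remains to bound $R_0^+-R_0^-$. Let $\mc N'$ consist of the states of $\mc N$ in chart $0$ with $x\le\frac23N_*$ and in chart $-1$ with $x\ge-\frac23N_*$. Reflecting about the middle of the domain $\alpha$ and exchanging the other two species is an automorphism of the weighted network $\mc N'$.

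Stop a path at its first tight state whose index is at least $0.6N_*$ away from $S_0$. Before that, it can leave $\mc N'$ outside $\mc D$ only through an irregular state, or by covering a distance $c_0M$ without meeting a tight state. Both events are negligible, by Lemma~\ref{weights} and by Lemma~\ref{short} with $E_0=-m$. So, up to a negligible error, the unstopped paths contribute equally to $R_0^+$ and $R_0^-$, and equal masses are stopped on the two sides. By Lemma~\ref{absorb} and its mirror image, these masses are $O(\lambda^{0.6N_*})$, and a path stopped on the right ends in a well $n\le0$ with probability $O(\lambda^{0.6N_*})$. The same holds on the left. With \eqref{fail}, we get $|R_0^+-R_0^-|\le C_0\lambda^{1.2N_*}+o(1/L)$.

Finally, a path that reaches a chart $|n|\ge\sqrt L$ either visits a tight state $c_0\sqrt L$ away from $S_0$, or covers a distance $c_0M$ without meeting one. The first event has measure at most $C_0\lambda^{c_0\sqrt L}$, and the second is negligible. \qed

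\section{Understanding $\kappa(q)$}\label{seckappa}

\begin{proof}[Proof of Proposition \ref{kappa}]
If a letter of $\mu$ has $a$ letters $A$ to its right and $b$ letters $B$ to its left, the edge along which the defect crosses it has conductance $\pi(\mu)q^{-a-b}$.

For the lower bound keep only these edges. For each $\mu$ they form a line from $\mc X_m^-$ to $\mc X_m^+$, of resistance at most $\mc R(\mu)/\pi(\mu)$, where $\mc R(\mu)=\sum_{i\ge1}q^{i-1}(q^{\mu_i}+q^{\mu_i'})$. So $\kappa_m\ge E_\pi[1/\mc R]\ge1/E_\pi\mc R$. Under $\pi$ the differences $\mu_j-\mu_{j+1}$ are independent and geometric with ratio $q^j$. Hence $E_\pi q^{\mu_i}=\prod_{j\ge i}(1-q^j)/(1-q^{j+1})=1-q^i$, and $E_\pi\mc R=2/(1-q^2)$.

For the upper bound use functions of $x$ alone. This gives $1/\kappa\ge\sum_x1/\Gamma_x$, where $\Gamma_x$ is the total conductance between $x$ and $x+1$. Let $P(a,b)=(q)_\infty q^{ab}/((q)_a(q)_b)$. Decomposing $\pi$ at the position $k$ gives the Durfee rectangle identity $\sum_{b-a=k}P(a,b)=1$ (see \cite{abj}). Writing $1=(1-q^b)+q^b$, we deduce $\sum_{b-a=k}P(a,b)q^{-a}=1+q^k$. Distinguishing whether the letter at $x+\frac12$ is $A$ or $B$,
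\[
\Gamma_x=\sum_{b-a=x+1}P(a,b)q^{-a}+\sum_{b-a=x}P(a,b)q^{-b}=2+q^{x+1}+q^{-x}.
\]
Both bounds are asymptotic to $1-q$ as $q\uparrow1$, because $\int_{\bb R}(2+2\cosh t)^{-1}dt=1$.

For the last claim take $N_A=N_B=N_C=M$ and $m=\lfloor\sqrt M\rfloor$. For fixed $q$, Proposition~\ref{rateswarm} gives $R_A(1)\to\kappa(q)$. Given $q_k\to0$, choose $M_k\to\infty$ so fast that $|R_A(1)-\kappa(q_k)|\le1/k$. Along this sequence $R_A(1)\to1$, by Proposition~\ref{ratescold}.
\end{proof}

\section{Convergence of the center of mass}\label{final}

Passing to subsequences, we may assume that $\beta$ is bounded or tends to infinity, and that $N_A=N_B$ always or never. Let $R(n)=\sum_\alpha q^{N_\alpha}R_\alpha(n)$, except that for bounded $\beta$ we set $R(n)=0$ when $|n|\ge2$. Let $\delta=q^{m/8}$ and $T=\delta q^{-M}$. By Proposition~\ref{kappa}, $\theta/T\to\infty$, and $\delta$ times a negligible quantity is $o(T/\theta)$. Let $\mc D_k^*\subset\mc D_k$ be the set where all flipped sites have $|y|\le\ell$.

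\begin{lemma}\label{window}
Let $\eta(0)\in\mc D_0^*$. The process can be coupled with an integer $Y$ satisfying $\PP[Y=n]=TR(n)$ for $n\neq0$, so that the following holds with probability $1-o(T/\theta)$, uniformly in $\eta(0)$. We have $\eta(T)\in\mc D^*_{-Y}$, and each $\eta(t)$, $t\le T$, differs in $o(M)$ sites from some $\omega_k$ with $|k|\le\sqrt L+1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{asep} and~\ref{exit}, outside an event of probability $\preceq\delta^4$ there is no contact before $T_0$, and from then on the process agrees with one started from $\Pi$ restricted to positive gaps. The latter starts in $\mc D_0$ except with probability $\preceq q^{M-m}$. By reversibility of the independent partitions, it satisfies
\[
\PP[\eta(s)=\eta,\ \tau>s]=\Pi(\eta)\,\PP_\eta[\tau>s].
\]
For $\eta\in\mc D_0$ and $s\le T$, Lemma~\ref{exit} gives $\PP_\eta[\tau\le s]\preceq\delta$.

Consider the first excursion from $\mc D_0$ that reaches a contact. By the last display, its starting time $s\le T$ and its path have law $ds\,Q(\,\cdot\,;\text{contact})$, up to a relative error $\preceq\delta$. Also $Q(\text{contact})\preceq q^M$, since this is at most the stationary rate at which a gap vanishes. So the total error is $\preceq\delta^2$.

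Now use \eqref{fail}, \eqref{Q} and Propositions~\ref{rateswarm} and~\ref{ratescold}. Outside an event of probability $o(T/\theta)$, this excursion, if it starts before $T$, lies within $[T_0,T-T_0]$, stays in $\mc N$ until it reaches $\mc D$, and visits only charts $|n|<\sqrt L$. The index of its final well, taken to be $0$ if there is no such excursion, has the law of $Y$ up to $o(T/\theta)$ in total variation. By Lemma~\ref{exit}, the probability that it occurs and is followed by another contact before $T$ is $\preceq\delta^2$. Within a time $T_0$ after its end, the partitions are again coupled with stationary ones. At time $T$ these have a flipped site beyond $\ell$ with probability $\preceq q^\ell$. This proves the first assertion.

For the second, states of $\mc N$ differ in $O(\ell)$ sites from the $\omega_k$ of their chart. At the start of each coupling period every frontier has $\mu_2\le\ell+O(1)$. By \eqref{spread}, $\mu_2\le3\ell$ during the period except with probability $\preceq q^\ell$, and a frontier has at most $2\mu_2+2$ flipped sites. At the remaining times the partitions agree with stationary ones. Let $j=\lceil3M/\ell\rceil$. By Lemma~\ref{flips}, the $\pi$-probability of $j$ flipped sites beyond $\ell$ is $\preceq(2q^\ell/(1-q))^j\le q^{2M}$. So this occurs before $T$ with probability $\preceq Tq^{2M}=o(T/\theta)$. As $\ell+j=o(M)$, the proof is complete.
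\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{window} to $\lceil t\theta/T\rceil$ consecutive intervals of length $T$, using translation invariance. With probability tending to $1$ all the couplings succeed, with independent copies $Y_1,Y_2,\dots$ of $Y$. This proves (i).

Since $M\le L/3$, the sum defining $\mc C(\omega_k)$ has modulus at least $c_0M$. Changing $o(M)$ sites therefore changes $\mc C$ by $o(1)$. So, uniformly in $s\le t\theta$,
\[
\mc C(\eta(s))-\mc C(\omega_0)=-\frac1L\sum_{i\le s/T}Y_i+o(1)\pmod 1 .
\]
By Propositions~\ref{kappa}, \ref{rateswarm} and~\ref{ratescold},
\[
\frac\theta{L^2}\sum_nn^2R(n)\to1,\qquad\frac\theta{L^2}\sum_{|n|\ge2}n^2R(n)\to0 .
\]
The second limit gives the Lindeberg condition. Hence the centered sums, on the time scale $\theta$, converge to a standard Brownian motion.

Both (ii) and (iii) now follow from
\[
\frac\theta L\sum_nnR(n)=\big(\tfrac32+o(1)\big)h_L+o(1),
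\]
which we check in three cases. If $\beta$ is bounded, the left side tends to $0$ by Proposition~\ref{rateswarm}, and $h_L\to0$. If $N_A=N_B$, the reflection exchanging $A$ and $B$ gives $R(n)=R(-n)$, and $h_L=0$.

If $q\to0$ and $N_A<N_B$, then $\theta\sim L^2q^{-M}/2$, and we use Proposition~\ref{ratescold}. Since $N_C\ge L/3$, the term $\alpha=A$ contributes $q^M[(3+o(1))\lambda^{N_B}+o(1/L)]$ to $\sum_nnR(n)$. The other two terms contribute $O(q^{N_B}\lambda^{N_A})+o(q^M/L)$. Finally, $q^{N_B}\lambda^{N_A}=q^M\lambda^{N_B}(q/\lambda)^{N_B-N_A}=o(q^M\lambda^{N_B})$.
\end{proof}

\end{document}
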